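# The PSPACE Frontier of Standpoint LTL and a Complexity Trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri and Wałęga proved that satisfiability in standpoint linear temporal logic (SLTL) is EXPSPACE-complete. They also proved that it is PSPACE-complete when no temporal operator occurs below a standpoint modality. We extend these results to two classifications. First, we determine the complexity of every fragment obtained by choosing the temporal operators allowed below ◇ and below □. Each is complete for PSPACE, NEXPTIME or EXPSPACE. Second, we consider all extensions of the Demri–Wałęga fragment given by subword-closed sets of nesting patterns. Two explicit extensions are PSPACE-complete, and every extension contained in neither is NEXPTIME-hard.

## 1. Introduction

### 1.1 The logic

SLTL was introduced by Gigante, Gómez Álvarez and Lyon [7]. We use negation normal form. Formulas are built from ⊤, ⊥, variables p, statements s ≼ s′, and the negations of these, using

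∧, ∨, X, F, G, U, R, ◇_s, □_s.

A *letter* is a set of variables, and a *trace* is an ω-sequence of letters. A model is a set Π of traces together with a nonempty set λ(s) ⊆ Π for each standpoint s, where λ(∗) = Π.

Formulas are evaluated at a trace and a time. The temporal operators have their usual non-strict LTL meaning, and R is the dual of U. The formula ◇_s ψ (respectively □_s ψ) holds at time t if ψ holds at t on some (respectively every) trace of λ(s). The statement s ≼ s′ means λ(s) ⊆ λ(s′). A formula is satisfiable if it holds at time 0 on some trace of some model.

### 1.2 Previous results

Demri and Wałęga [4] proved that SLTL satisfiability is EXPSPACE-complete, by reductions to and from the product logic LTL×S5 [5]. They proved PSPACE-completeness for LTL(PSL), the fragment with no temporal operator below a modality. To my knowledge these remain the best results on SLTL satisfiability. The later work [1] concerns model checking.

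Three results on neighbouring logics are relevant.

- One-variable first-order LTL is EXPSPACE-complete with negation and "always" as its only temporal operator [8]. In negation normal form, this allows both F and G.
- In spatio-temporal logic, EXPSPACE-hardness already arises when only X is applied to spatial terms [6].
- LTL over ALC axioms with rigid concepts is NEXPTIME-complete [2].

### 1.3 New results

A *node* is an occurrence of a subformula. The *modal nodes* are the diamonds and boxes. The *body* β_m of a modal node m is its argument, with the maximal modal nodes in it regarded as atoms. Thus a body is an LTL formula.

For A, B ⊆ {X,F,G,U,R}, let **SLTL(A,B)** consist of the formulas whose diamond bodies use only temporal operators from A and whose box bodies use only those from B. Operators outside all modalities are unrestricted. The results of [4] cover the smallest and the largest of these 1024 fragments.

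**Theorem 1 (trichotomy).** Satisfiability for SLTL(A,B) is complete for the class shown below. For every pair not shown, it is EXPSPACE-complete.

| | B = ∅ | B = {F} | B = {G} |
|---|---|---|---|
| A = ∅ or {X} | PSPACE | NEXPTIME | NEXPTIME |
| A = {F} or {X,F} | NEXPTIME | NEXPTIME | EXPSPACE |
| A = {G} | NEXPTIME | EXPSPACE | NEXPTIME |

The second classification is modelled on the prefix classes of first-order logic [3]. The *word* of a node lists the operators strictly above it, from the top down, omitting ∧, ∨ and subscripts. For αUβ we write G when entering α and F when entering β. For αRβ we write F when entering α and G when entering β. Words are therefore over {X,F,G,◇,□}. "Subword" always means scattered subword.

A *nesting class* is a subword-closed set L of words that contains {X,F,G}\*{◇,□}\*. Let **SLTL[L]** consist of the formulas all of whose words lie in L. The least nesting class gives LTL(PSL). Define:

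- **L₁**: the words with none of the subwords □G, G◇G, G□X, G□F, G◇FF, □FF.
- **L₂**: the words with none of the subwords □G, G◇G, G□X, G□F, G◇F, □F◇F, □F□F, □F□X.

**Theorem 2 (PSPACE frontier).** Let L be a nesting class. If L ⊆ L₁ or L ⊆ L₂, then satisfiability for SLTL[L] is PSPACE-complete. Otherwise it is NEXPTIME-hard.

So, unless PSPACE = NEXPTIME, there are exactly two maximal nesting classes decidable in polynomial space.

Both strictly extend LTL(PSL). Both allow ◇_s ψ for every LTL formula ψ. Both also contain the motivating formula □_∗(G¬Malf → Test) of [7], that is, □_∗(F Malf ∨ Test), which [4] notes is outside LTL(PSL). The formula G(alarm → ◇_s F safe) is allowed only by L₁, and □_s F(p ∧ Fq) only by L₂.

The main new ingredients are the PSPACE and NEXPTIME upper bounds, and the lower bounds that use only F below modalities. The EXPSPACE reductions adapt ideas of [6, 8], and the NEXPTIME reductions using G follow the rigidity idea of [2]. All lower bounds use only the standpoint ∗, so both theorems also hold for LTL×S5.

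Besides the EXPSPACE upper bound of [4], we use three standard facts.

1. LTL satisfiability is PSPACE-hard [9].
2. An LTL formula has an equivalent Büchi automaton with polynomial-size states, whose transitions, initial states and accepting states are recognisable in polynomial space [11].
3. The following problem is NEXPTIME-complete [3, 10]. Given tiles, horizontal and vertical compatibility relations, an origin tile, and k in unary, decide whether the 2^k × 2^k square can be tiled.

## 2. Schedules

### 2.1 Colours

Let C consist of ∗ and the standpoints in the input formula. Our algorithms first guess a preorder ≤ on C in which ∗ is greatest. They replace each s ≼ s′ by the truth value of s ≤ s′.

From now on each trace carries one *colour* c ∈ C, and we call it a c-trace. The *range* of ◇_s or □_s is {c : c ≤ s}, and the modality quantifies over traces with a colour in its range. A *coloured model* is a set of traces in which every colour occurs.

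The input is satisfiable if and only if it has a coloured model for some preorder. Given an ordinary model, order standpoints by inclusion and take a copy of colour s of each trace in λ(s). Given a coloured model, record colours in fresh variables and let λ(s) be the set of traces of colour ≤ s.

We place ◇_∗ on top of the formula and call this node the *root*. This preserves membership in SLTL[L₁] and SLTL[L₂], since no forbidden word starts with ◇. Let n bound the numbers of nodes, variables and colours.

### 2.2 Valid schedules

A *schedule* w assigns a set w(t) of modal nodes to each time t. Write σ,t ⊨_w ψ for LTL satisfaction in which a modal node m is an atom, true at t exactly when m ∈ w(t).

A c-trace is *admissible* if it satisfies β_m at t whenever m ∈ w(t) is a box with c in its range. A *witness* for a diamond m at t is an admissible trace that has a colour in the range of m and satisfies β_m at t. The schedule is *valid* if:

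- the root belongs to w(0);
- every colour has an admissible trace;
- for every t, each diamond in w(t) has a witness at t.

A node is *repeated* if its word has G or □F as a subword, and *single* otherwise. A diamond is *principal* if its word contains neither G nor □. All other modal nodes are *non-principal*. A box is *temporal* if its body contains a temporal operator.

**Lemma 3.** A formula has a coloured model if and only if it has a valid schedule. In that case it has a valid schedule in which each single modal node is scheduled at most once.

*Proof.* Given a valid schedule, take all admissible traces as the model. Modal atoms occur only positively. Hence, by induction on ψ, if σ is admissible and σ,t ⊨_w ψ, then ψ is true at (σ,t) in this model.

Conversely, fix a coloured model. We assign a time t_v to each single node v, from the top down.

- The root gets time 0.
- Children of Boolean and modal nodes inherit their parent's time. The child of an X-node gets the next time.
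- For a principal diamond m, choose a trace σ_m that witnesses m at t_m in the model, or any trace if there is none.
- In the remaining case, a single child is entered by the letter F from an F-, U- or R-node v. Then v lies in the body of a principal diamond m. If v is true at (σ_m,t_v) and is fulfilled by this child at some time, assign such a time. Otherwise assign any time.

Schedule each repeated modal node whenever it is true. Schedule a single modal node m only at t_m, and only if it is true there.

By induction on v, truth of v at (σ,t) in the model implies σ,t ⊨_w v in each of these cases:

- v is repeated;
- v is single, has □ in its word, and t = t_v;
- v is single, lies in the body of a principal diamond m, and (σ,t) = (σ_m,t_v).

Indeed, each child needed for the truth of v is repeated, or is needed only at its assigned time and falls under the same case as v.

Apply this to the arguments of scheduled modal nodes. All traces of the model are admissible, and all scheduled diamonds have witnesses. ∎

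### 2.3 Restricting the times at which F is fulfilled

The *window* of t is W(t) = [t,t+n]. Put W(K) = ⋃_{t∈K} W(t). For a fixed schedule we have the following property.

**Locality.** Suppose the only temporal operators in ψ are X and F. The truth of ψ at t depends only on the letters in W(t) and, monotonically, on the truth of its maximal F-nodes at times in W(t). If ψ has no X, only time t matters.

Fix a schedule w and an admissible c-trace ρ_c for each colour c. Write an F-node f as Fθ_f. Call f *c-free* if ρ_c satisfies GFθ_f.

For finite K ⊆ ℕ, define ⊨^K on c-traces and formulas over X, F in the same way as ⊨_w, except that

σ,t ⊨^K f iff f is c-free, or σ,u ⊨^K θ_f for some u ∈ K with u ≥ t.

Using ⊨^K in the earlier definitions gives *K-admissible* traces and *K-witnesses*. These notions are monotone in K. Under ⊨^K, the truth values of F-nodes depend only on the colour of the trace and its letters on W(K).

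**Lemma 4.** Suppose that all box bodies and the body of the diamond m use only X and F. Suppose also that boxes with X in their bodies are scheduled finitely often. If m has a K-witness at t, then it has a witness at t.

*Proof.* Let σ be a K-witness of colour c. Choose T beyond W(K ∪ {t}) and beyond W(u) for every time u at which a box with X in its body is scheduled. Let σ′ follow σ before T and ρ_c from T onwards.

We claim that σ,u ⊨^K f implies σ′,u ⊨_w f. If f is c-free, this holds because σ′ has the same tail as ρ_c. Otherwise it follows by induction on f and locality, since the letters on W(K) are unchanged.

By locality, σ′ satisfies β_m at t and all box requirements before T. From T onwards it satisfies them because ρ_c does. ∎

## 3. Polynomial space

Throughout this section, non-principal bodies use only X and F. This holds for L₁ and L₂, because G, U or R in such a body produces the subword □G or G◇G. It also holds for SLTL({X},∅).

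### 3.1 Certificates

A *certificate* consists of a schedule w, a finite set K, an admissible c-trace ρ_c for each colour c, and an admissible trace σ_m for each principal diamond m, such that:

- **(C1)** The root is in w(0), and σ_m is a witness for m whenever m is scheduled.
- **(C2)** Temporal boxes are scheduled only at times in K.
- **(C3)** Every non-principal diamond has a K-witness whenever it is scheduled.

By Lemmas 3 and 4, a formula with a certificate is satisfiable.

**Lemma 5.** For each polynomial p, the existence of a certificate with |K| ≤ p(n) is decidable in PSPACE.

*Proof.* Let k₁ < … < k_h enumerate W(K). We do not store these numbers. We guess a *table* that records h, the sets w(k_i), which k_i lie in K, and which i satisfy k_{i+1} = k_i+1. We also guess the colours of the σ_m and the c-free nodes. The *position* of a time t records how t compares with each k_i.

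Consider the ω-word that lists, at each time t, the set w(t), the position of t, and the letters of all ρ_c and σ_m. An LTL formula of polynomial size expresses that this word fits the guesses, that the listed traces are admissible, and that (C1) and (C2) hold.

Now consider (C3) at time t. By (C2), letters of a K-witness outside W(K ∪ {t}) matter only for non-temporal boxes. They can therefore be taken from ρ_c. So (C3) at t depends only on the guesses and on the n+1 entries of the word in W(t). It can be tested in polynomial space by trying all colours and all letters on W(K ∪ {t}).

Take the Büchi automaton of the LTL formula, let it remember the last n+1 entries, and add this test to its transitions. Its states have polynomial size. Nonemptiness is decided by guessing an accepting lasso, and NPSPACE = PSPACE. ∎

It remains to show that satisfiable formulas have certificates with polynomial |K|.

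### 3.2 The class L₂

**Proposition 6.** Satisfiability for SLTL[L₂] and for SLTL({X},∅) is in PSPACE.

*Proof.* In both fragments, temporal boxes are single and the bodies of repeated diamonds contain no F. For L₂, the first fact follows from the absence of G□X, G□F, □F□X and □F□F. The second follows from the absence of G◇F and □F◇F.

Take w from Lemma 3. Choose admissible traces ρ_c and σ_m satisfying (C1).

To verify a formula over X and F at a given time, one needs at most one fulfilment time for each F-node. Each temporal box is scheduled at most once. Hence every admissible trace is J-admissible for some J with |J| ≤ n. Likewise, every witness for a non-principal diamond at a given time is a J-witness for some J with |J| ≤ n.

Let K₀ consist of the times at which single modal nodes are scheduled, together with such a set J for each ρ_c. For each time within distance n of K₀ and each non-principal diamond scheduled then, add the set J of one witness. The resulting set K has polynomial size. It satisfies (C2), and it satisfies (C3) at all times within distance n of K₀.

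Let a diamond m be scheduled at any other time t. Then m is repeated, so β_m has no F. Take a witness τ, of colour c. Let σ follow τ on W(t) and ρ_c elsewhere.

Then σ satisfies β_m at t. It satisfies the non-temporal boxes, since each letter comes from an admissible c-trace at the same time. It agrees with ρ_c on W(K₀), so it satisfies the temporal boxes under ⊨^{K₀}. Thus σ is a K-witness, and Lemma 5 applies. ∎

### 3.3 The class L₁

Here the pattern □F□X can activate temporal boxes at unboundedly many times. Overlapping windows of these boxes prevent us from splicing traces. The next lemma selects a few activation times at which splicing is possible.

**Lemma 7.** Let Z₁,…,Z_r ⊆ ℕ, let K₀ ⊆ ℕ be finite, and let N ≥ 1. There is a set K₁ ⊇ K₀, of size polynomial in |K₀|, r, N and n, with the following property. Each Z_i either is contained in K₁ or contains N *isolated* points. These are points of K₁∖K₀ at distance greater than n from all other points of K₁.

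*Proof.* Put M = rN(2n+1) and start with H = K₀. While some Z_i ⊄ H has fewer than M points at distance greater than n from H, add Z_i to H.

There are at most r rounds. After j rounds, H lies within distance jn of a set of at most |K₀|+jM points. So at the end |H| ≤ (|K₀|+rM)(2rn+1).

Each remaining Z_i has at least M points at distance greater than n from H. Choose N such points from each, keeping all chosen points more than n apart. This can be done greedily, because each choice excludes at most 2n+1 points. Add the chosen points to H to obtain K₁. ∎

**Proposition 8.** Satisfiability for SLTL[L₁] is in PSPACE.

*Proof.* Take w from Lemma 3. We construct a certificate with a smaller schedule w′. "Admissible" refers to w unless w′ is mentioned.

*Step 1: the shape of the formula.* Let f be an F-node in a non-principal body. Its word contains □ or G◇. Since □FF, G◇FF, □G and G◇G are forbidden, X is the only temporal operator below f. Say that f has *type I* if its word contains □, and *type II* otherwise.

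A type I node f is single, because G□F, □G and □FF are forbidden. The modal node whose body contains f is then scheduled at most once. So that body evaluates f at no more than one time, which we call e_f. Put e_f = 0 if there is no such time, or if f has type II.

All F-nodes in box bodies have type I. A temporal box has no G in its word, so it is single or lies below a type I node. Put

Z_{f,c} = {u ≥ e_f : some admissible c-trace satisfies θ_f at u}.

*Step 2: thinning the schedule.* Choose an admissible c-trace τ_c for each c, and admissible traces σ_m satisfying (C1). Let K₀ contain the times at which single modal nodes are scheduled. For each chosen trace and each type I node f that it satisfies at e_f, add to K₀ one time u ≥ e_f at which it satisfies θ_f.

Apply Lemma 7 to K₀ and the sets Z_{f,c} with f of type I, using N = 2n+3. This gives K₁.

Obtain w′ from w as follows. If a modal node m lies below a type I node, with j occurrences of X between them, delete m from w(t) unless t−j ∈ K₁. These deletions change no atom that is read when evaluating:

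- a principal body;
- θ_f at u, if f has type II or u ∈ K₁;
- the part of β_m outside its F-nodes at time t, if m ∈ w′(t) is non-principal.

Indeed, such an atom either lies below no type I node, or is read at a time u+j, where u ∈ K₁ and j is its X-offset from that node.

A *patchwork* is a c-trace that agrees with some admissible c-trace on each window W(u) with u ∈ K₁, and at each remaining time. The admissible trace may vary with the window or time.

Under w′, a patchwork satisfies every box requirement whose body has no F. This is because such a requirement reads a single letter, or reads only within one W(u) with u ∈ K₁.

Boxes with F in their bodies are scheduled only in K₀. By the choice of K₀, the σ_m are therefore w′-admissible and still satisfy (C1). Likewise, every patchwork of colour c that agrees with τ_c on W(K₀) is w′-admissible.

*Step 3: the traces ρ_c and the set K.* Obtain ρ_c from τ_c by overwriting pairwise disjoint windows beyond W(K₁). For each type II node f with Z_{f,c} infinite, copy infinitely many of these windows W(u) from admissible c-traces that satisfy θ_f at u. Then ρ_c is w′-admissible, and these nodes f are c-free.

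Put D = (2n+1)(|K₁|+n+1)+1. Let K consist of W(K₁) and the D largest elements of each finite Z_{f,c} with f of type II, taking all elements if there are fewer. Then K has polynomial size, and (C2) holds for w′.

*Step 4: repairing a witness.* Let m ∈ w′(t) be a non-principal diamond, and let τ be a witness for it under w, of colour c.

A *demand* is an F-node of β_m, or of a scheduled box with c in its range, that τ satisfies at the time when that body evaluates it. For each demand f choose a time u_f, no earlier than this evaluation time, at which τ satisfies θ_f. Thus u_f ∈ Z_{f,c}. The demand is *met* if:

- f has type I and u_f ∈ K₁; or
- f has type II, and u_f ∈ K or Z_{f,c} is infinite.

Starting from σ = τ, we treat the unmet demands one at a time. We maintain the invariant that σ is a patchwork, agrees with τ on W(K₀ ∪ {t}), and satisfies θ_f at u_f under w for every demand f.

Let S consist of t and the current times u_f, so |S| ≤ n+1. Let f be unmet.

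- If f has type I, then Z_{f,c} ⊄ K₁, so Z_{f,c} contains 2n+3 isolated points. Their windows are disjoint, and the window of each point of S meets at most two of them. Choose an isolated u ∈ Z_{f,c} whose window misses W(S). It also misses W(K₁∖{u}), which contains W(K₀).
- If f has type II, then the D largest elements of Z_{f,c} lie in K and exceed u_f. Choose one of them, u, at distance greater than n from K₁ ∪ S.

In both cases, overwrite σ on W(u) by an admissible c-trace that satisfies θ_f at u, and set u_f = u. The new time is no earlier than the evaluation time of f. The invariant is preserved, and f is now met.

At the end, σ satisfies every demand at its evaluation time under w′ and ⊨^K. By Step 2 and locality, σ is a K-witness. This proves (C3), and Lemma 5 applies. ∎

## 4. Nondeterministic exponential time

Both algorithms guess data of exponential size, build a Büchi automaton of exponential size, and test it for nonemptiness. By Lemma 3 we may require the root to be scheduled only at time 0. In this section, F-nodes and G-nodes are those in non-root bodies.

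### 4.1 Eventualities

**Proposition 9.** Satisfiability for SLTL({X,F},{F}) is in NEXPTIME.

*Proof.* Let w be valid and fix a colour c. Let Z_f be the set of times at which some admissible c-trace satisfies θ_f. Let I be the set of f with Z_f infinite. Choose T beyond W(Z_f) for all f ∉ I. Any F-node that is true on an admissible c-trace at a time ≥ T belongs to I.

For an admissible c-trace τ and f ∉ I, let ℓ_τ(f) be the last time at which τ satisfies θ_f, or −1 if there is none. Call ℓ_τ the *profile* of τ, and order profiles pointwise. Let K_τ be the set of nonnegative values of ℓ_τ. The *core* of τ is its restriction to W(K_τ).

*Step 1: merging traces.* Build a tail η on [T,∞) from an admissible c-trace by overwriting disjoint windows. For each f ∈ I, copy infinitely many windows W(u) from admissible c-traces that satisfy θ_f at u.

**(i)** Every trace with tail η satisfies GFθ_f for all f ∈ I.

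Use induction on f. In a copied window, the F-nodes of θ_f that are true on the source trace belong to I. By induction they are true on the new trace. Locality gives θ_f at the start of the window.

**(ii)** If σ has tail η and extends the core of τ, then every F-node that is true on τ at some time is true on σ at that time.

For f ∈ I, use (i). Otherwise, induction and locality show that σ satisfies θ_f at ℓ_τ(f).

**(iii)** If the cores of τ₁ and τ₂ agree wherever both are defined, then some admissible c-trace has tail η and a profile above both of theirs.

Let σ follow η from T onwards, τ₂ on its core, and τ₁ elsewhere. Each letter of σ comes from an admissible c-trace. By (i) and (ii), the F-nodes true on that trace at that time are true on σ. Box bodies have no X, so σ is admissible. The claim about profiles follows from (ii).

Taking τ₁ = τ₂ in (iii) gives an admissible trace ρ_c for which the c-free nodes are exactly those in I. With this choice of ρ_c, the induction used for (ii) also gives:

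**(iv)** If a c-trace σ extends the core of τ, then σ,u ⊨^{K_τ} f whenever f ∈ I or u ≤ ℓ_τ(f).

*Step 2: counting maximal profiles.* There are finitely many profiles. Choose a *representative* trace for each maximal one. By (iii), the cores of the representatives are pairwise incompatible.

We count them as in Kraft's inequality. Each core fixes at most n²(n+1) bits, all before time T. A uniformly random assignment of letters to [0,T) extends a given core with probability at least 2^{−n²(n+1)}. These events are disjoint. So there are at most 2^{n²(n+1)} representatives of each colour.

*Step 3: anchors.* An *anchor* is a triple (c,J,π), where |J| ≤ n and π assigns letters to W(J). We claim that there is an exponential list of anchors such that:

- **(A1)** Each listed π extends to a J-admissible c-trace.
- **(A2)** Whenever a non-root diamond is scheduled, it has a J-witness of colour c extending π, for some listed (c,J,π).

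The anchor of an admissible trace τ consists of its colour, K_τ and its core. List the anchors of all representatives. Also list the anchor of one witness for each non-root diamond and each time at which it is scheduled within distance n of K_τ for some representative τ. The list has exponential length. By (iv), it satisfies (A1), and it satisfies (A2) at these times.

At any other time t, take a witness τ and a representative τ′ of the same colour whose profile is above that of τ. Follow τ on W(t) and τ′ elsewhere. The resulting trace extends the core of τ′. By (iv), every F-node true on τ or τ′ at some time is true on it at that time under ⊨^{K_{τ′}}. By locality it is a K_{τ′}-witness. This proves the claim.

*Step 4: the algorithm.* Guess the c-free nodes and the anchors. Describe the union of the sets W(J) by a table, as in Lemma 5, now of exponential size.

The automaton reads w, the position of the current time in the table, the traces ρ_c, and a witness for the root. It checks the table with a pointer. It also checks the LTL conditions that the root is scheduled exactly at 0 and is witnessed, and that the ρ_c are admissible with the guessed free nodes.

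Fix an anchor (c,J,π). On c-traces extending π, the ⊨^J truth value of each F-node is determined by the guesses and the current position. The box requirements at time u are therefore conditions on the letter at u alone. Call a letter *allowed* at u if it meets these conditions and agrees with π where π is defined.

Condition (A1) says that every anchor has an allowed letter at every time. Condition (A2) says that, for each non-root diamond m ∈ w(t), some anchor with a colour in the range of m has allowed letters on W(t) that satisfy β_m. The automaton checks both by remembering its last n+1 inputs.

It can be built in exponential time. If it accepts a word, then Lemma 4 shows that the schedule is valid. Conversely, Steps 1–3 give successful guesses for every satisfiable formula. ∎

### 4.2 Invariants

**Proposition 10.** Satisfiability for SLTL({X},{G}) and SLTL({G},{G}) is in NEXPTIME.

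*Proof.* In these fragments, X occurs neither in a box body nor below a G within a non-root body.

Fix a schedule w. A *label* is a pair (a,Γ) of a letter and a set of G-nodes. Evaluate formulas on sequences of labels by treating each G-node as an atom, true when it belongs to Γ. A label is *c-consistent at t* if it satisfies:

- θ, for every Gθ ∈ Γ;
- β_m, for every box m ∈ w(t) with c in its range.

A *c-run* on an interval is a sequence of c-consistent labels whose sets Γ are nondecreasing.

An admissible c-trace, labelled by its true G-nodes, is a c-run on ℕ. Conversely, in a c-run on ℕ, induction shows that every formula true on the labels is true on the underlying trace. That trace is therefore admissible.

Let w be valid. Define:

- P_t as the set of pairs (c,Γ) such that some c-run on [0,t) has all its sets contained in Γ;
- Q_t as the set of pairs (c,Γ) such that some c-run on [t,∞) has all its sets containing Γ.

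These sets have three properties.

1. If (c,Γ) ∈ P_{t+1}, then some label (a,Δ), c-consistent at t, has Δ ⊆ Γ and (c,Δ) ∈ P_t.
2. If (c,Γ) ∈ Q_t, then some label (a,Δ), c-consistent at t, has Δ ⊇ Γ and (c,Δ) ∈ Q_{t+1}.
3. For each non-root diamond m ∈ w(t), there are a colour c in its range and a c-run on W(t) that satisfies β_m at t. Its first set Γ and last set Δ satisfy (c,Γ) ∈ P_t and (c,Δ) ∈ Q_{t+n+1}.

Conversely, suppose arbitrary sequences (P_t) and (Q_t) satisfy 1–3. Each run in 3 extends backwards by 1 and forwards by 2 to a run on ℕ. This gives a witness for m at t.

For the sets defined above, P_t is nonincreasing and Q_t is nondecreasing. So the pair (P_t,Q_t) takes at most 2n·2^n+1 values. Guess the list of these values.

The automaton reads w and, at each time, an index into the list. It checks 1–3 by remembering its last n+2 inputs. It also checks the LTL conditions that the root is scheduled exactly at 0 and has a witness, and that every colour has an admissible trace. It can be built in exponential time. Some guess makes its language nonempty exactly when a valid schedule exists. ∎

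## 5. Lower bounds

Write ◇ and □ for ◇_∗ and □_∗. A variable g is made *global* by the conjunct G(□g ∨ □¬g), which lies in LTL(PSL). It then has the same value on all traces at each time. All implications below have propositional antecedents and abbreviate their negation normal forms.

For tuples of variables x and y, put

- y = x := ⋀_i ((y_i ∧ x_i) ∨ (¬y_i ∧ ¬x_i));
- Rig := ⋀_i (Gy_i ∨ G¬y_i);
- Copy := ⋀_i ((y_i ∧ Xy_i) ∨ (¬y_i ∧ X¬y_i)).

### 5.1 NEXPTIME-hardness

Take an instance of the 2^k × 2^k tiling problem and put N = 4^k. Use global variables r and e, a global tuple x = (b, cell, tile) where b is one bit, and a global tuple x⁻ of the same length. Using binary counters, an LTL formula of polynomial size expresses the following.

- r holds exactly at the times below 2N, and e holds exactly at time 2N.
- During [0,N), b is false and x lists the cells row by row. Their tiles obey the origin and horizontal constraints.
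- During [N,2N), b is true and x lists the cells column by column. Their tiles obey the vertical constraints.
- x⁻(0) = x(0), and x⁻(t+1) = x(t).

Let Base be this formula together with the conjuncts that make the variables global. A model of Base is *coherent* if the two lists give each cell the same tile. A tiling exists exactly when Base has a coherent model. The values x(0),…,x(2N−1) are pairwise distinct.

Let y be a non-global tuple of the same length as x. Write ŷ for its value at time 2N on the current trace. At times up to 2N, the literals ŷ_i and ¬ŷ_i are expressed by

F(e ∧ y_i) and F(e ∧ ¬y_i),

respectively. We use these expressions wherever ŷ occurs in a formula.

Let ≈ denote equality of the cell and tile components. Put

- Ok := (r ∧ cell(y) = cell(x)) → y ≈ x;
- Find := F(r ∧ b ∧ ŷ ≈ x);
- Chain(μ) := F(e ∧ y = x⁻) ∧ G(r → ◇(y = x⁻)) ∧ □Find ∧ □F(r ∧ ŷ = x ∧ μ).

| Row | Words | Formula |
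|---|---|---|
| 1 | □G | G(r → ◇(y = x)) ∧ □(Rig ∧ G Ok) |
| 2 | G◇G | G(r → ◇(y = x ∧ Rig ∧ G Ok)) |
| 3 | G□X | G(r → (◇(y = x) ∧ □(Copy ∧ Ok))) |
| 4 | G□F | G(r → (◇(y = x) ∧ □(y = ŷ ∧ Ok))) |
| 5 | G◇FF | G(r → ◇(ŷ = x ∧ Find)) |
| 6 | G◇F and □FF | G(r → ◇(ŷ = x)) ∧ □Find |
| 7 | □F◇F | Chain(◇(ŷ = x⁻)) |
| 8 | □F□F | Chain(□(y = ŷ)) |
| 9 | □F□X and □FF | Chain(□Copy) |

Every word of a formula in the table lies in the least nesting class or is a subword of a word listed in its row.

**Proposition 11.** For each row, the conjunction of Base and the formula of that row is satisfiable if and only if a tiling exists.

*Proof.* Given a tiling, choose coherent values of the global variables. For each j < 2N, take a trace on which y is constantly x(j). All nine formulas hold at time 0 on trace 2N−1. At a time t < 2N, diamonds that mention x are witnessed by trace t, and those that mention x⁻ by trace max(t−1,0). Trace j fulfils the last conjunct of Chain at time j. Coherence gives Ok and Find.

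Conversely, take a model. In rows 1–4, for each t < N some trace has y = x(t) and satisfies Ok throughout [t,2N). This gives coherence.

In rows 5–9 it suffices to find, for each t < N, a trace that has ŷ = x(t) and satisfies Find. This is immediate in rows 5 and 6.

In rows 7–9 every trace satisfies Find. We show by downward induction that for each t < 2N some trace has ŷ = x(t). For t = 2N−1, this is the first conjunct of Chain.

Suppose it holds for all u ∈ [t,2N), where t ≥ 1. The values x(u) are distinct, so the last conjunct of Chain forces μ to hold at every such u. In row 7, μ at t supplies a trace with ŷ = x(t−1). In rows 8 and 9, the second conjunct supplies a trace with y(t) = x(t−1). This trace has ŷ = y(t), by μ at t in row 8 and by μ throughout [t,2N) in row 9. ∎

### 5.2 EXPSPACE-hardness

**Proposition 12.** Satisfiability for SLTL(A,B) is EXPSPACE-hard in each of these cases:

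- (a) B contains X, U or R.
- (b) A contains U or R, or contains both X and G.
- (c) A ∪ B contains both F and G.

*Proof.* Take a deterministic one-tape machine that decides a language in space 2^k, where k ≥ 1 is polynomial in the input length. Encode its configurations as words of length 2^k. Each symbol of the next configuration is determined by three neighbouring symbols of the current one. Let halting configurations repeat forever.

Use global tuples x = (addr, sym) and x⁺ = (addr⁺, sym⁺). An LTL formula of polynomial size expresses the following.

- addr(t) = t and addr⁺(t) = t+2^k, both modulo 2^{k+1}.
- The first 2^k values of sym form the initial configuration.
- In each successive block of 2^k times, sym⁺ is obtained from sym by the local rule of the machine.
- No value of sym contains the rejecting state.

The machine accepts exactly when this formula has a model satisfying

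**(V)** x(t+2^k) = x⁺(t) for all t.

We enforce (V) using a non-global tuple y and non-global variables on and off. Put

- act := on ∧ ¬off;
- start := act ∧ y = x⁺;
- hit := (y = x);
- miss := (addr(y) ≠ addr(x));
- Step := act → (hit ∨ (miss ∧ X act ∧ Copy));
- γ := Rig ∧ (on → G on) ∧ (off → G off) ∧ (act → (hit ∨ miss));
- δ := act → F(act ∧ hit).

Consider adding any one of the following formulas.

1. G◇start ∧ G□Step.
2. G◇(start ∧ G Step).
3. G◇(start ∧ (Step U hit)).
4. The formula G◇start, modified in two ways. If G ∈ B, conjoin G□γ; otherwise conjoin Gγ inside the diamond. If F ∈ B, conjoin G□δ; otherwise conjoin δ inside the diamond.

Suppose (V) holds. For each j ∈ ℕ take a trace on which y is constantly x⁺(j), on holds exactly from time j, and off holds exactly from time j+2^k+1. It satisfies start at j, miss throughout [j,j+2^k), and hit at j+2^k. It satisfies Step, γ and δ at all times. These traces satisfy 1–4.

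Conversely, take a witness for the diamond at time t. While it keeps y = x⁺(t), hit is false before t+2^k, and miss is false at t+2^k.

In 1–3, Step therefore preserves act and y up to time t+2^k, where hit must hold. In 4, γ keeps y constant. Then δ gives a time u ≥ t+2^k at which act holds. Since on and off persist, act also holds at t+2^k, and γ forces hit there. In every case (V) follows.

Formula 1 handles X ∈ B, formula 2 handles {X,G} ⊆ A, and formula 4 handles (c).

For the remaining cases, let q be the lowest bit of addr, which alternates at every step. For propositional ξ, the formula Xξ is then equivalent to each of

⋁_{l∈{q,¬q}} (l ∧ (l U (¬l ∧ ξ))) and ⋁_{l∈{q,¬q}} (l ∧ (¬l R (l ∨ ξ))).

Substituting these in formula 1 handles U ∈ B and R ∈ B. Substituting the first in formula 3 handles U ∈ A. Substituting the second in formula 2, and writing G Step as ⊥ R Step, handles R ∈ A. ∎

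## 6. Proofs of the main theorems

Every fragment considered contains LTL and is contained in SLTL. So its satisfiability problem is PSPACE-hard [9] and lies in EXPSPACE [4].

**Proof of Theorem 1.** Pairs covered by Proposition 12 are EXPSPACE-complete. Suppose (A,B) is not covered.

- If G ∉ A ∪ B, then A ⊆ {X,F} and B ⊆ {F}.
- If G ∈ A ∪ B, then B ⊆ {G}, and A is contained in {X} or in {G}.

These are exactly the PSPACE and NEXPTIME entries of the table. Propositions 9 and 10 place them in NEXPTIME.

If A ⊆ {X} and B = ∅, Proposition 6 gives PSPACE. Otherwise G ∈ B, G ∈ A, F ∈ B or F ∈ A. Rows 1, 2, 4 and 5 of Proposition 11, respectively, give NEXPTIME-hardness. ∎

**Proof of Theorem 2.** Propositions 6 and 8 give the upper bounds. If L contains all the words listed in some row of the table in Section 5.1, then Proposition 11 gives NEXPTIME-hardness.

Suppose there is no such row. Since L is subword-closed, no word of L has any of the subwords

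□G, G◇G, G□X, G□F, G◇FF, □F◇F, □F□F.

If □FF ∉ L, then L ⊆ L₁. If □FF ∈ L, then rows 6 and 9 show that G◇F ∉ L and □F□X ∉ L, so L ⊆ L₂. ∎

Theorem 2 locates the PSPACE boundary for all nesting classes. It does not give the exact complexity of every nesting class beyond that boundary, which we leave open.
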